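\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\GW}{\mathbb GW}
\newcommand{\mc}{\mathcal}
\newcommand{\OO}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\ptr}{\mathrm{ptr}}
\newcommand{\Sch}{\mathbf{Sch}^{C_2}_{S,qp}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sPerf}{sPerf}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
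\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}

\title{Cdh Descent for Homotopy Hermitian $K$-Theory via the Projective Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Carmody's theorem that homotopy Hermitian $K$-theory
of schemes with involution satisfies equivariant cdh descent when $2$ is
invertible. One lemma on Verdier quotients gives descent both for Milnor squares
and for the divisor $fy=gx$ in a projective line. Taking closures of graphs of
rational functions reduces every abstract blow-up to these two cases. The proof
uses no motivic homotopy theory, derived schemes or flattening.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An abstract blow-up need not give a Mayer--Vietoris sequence in algebraic
$K$-theory, but it does give one in Weibel's homotopy $K$-theory $KH$
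\cite{Wei89}. This property, cdh descent, was proved by Haesemeyer in
characteristic zero \cite{Hae04}, and by Cisinski in general using proper base
change for motivic spectra \cite{Cis13}. Hoyois extended Cisinski's method to
group actions \cite{Hoy20}. A second approach, through derived blow-ups and
Raynaud--Gruson flattening, is due to Kerz--Strunk--Tamme \cite{KST18}; see also
Khan \cite{Kha18}. Land and Tamme \cite{LT19} showed that it applies to every
\emph{truncating} invariant, that is, to every localizing invariant which does
not distinguish a connective ring spectrum from its $\pi_0$.

On the Hermitian side, Schlichting proved Nisnevich descent and a formula for
regular blow-ups \cite{Sch17}. Excision for rings is known for stabilized Witt
groups by Karoubi \cite{Kar06}, and for homotopy Hermitian $K$-theory by
Corti\~nas--Vega \cite{CV20}. Carmody \cite{Car20} proved cdh descent for schemes
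with involution by the motivic method. He models classifying spaces of Hermitian
forms by Grassmannians, proves a periodicity theorem, builds an equivariant
motivic ring spectrum, checks that it is stable under base change, and applies
the equivariant six functor formalism. Later work on such motivic spectra
\cite{CHN24,KR24,HL25} allows $2$ to be a non-unit, but concerns schemes with
trivial involution.

This paper gives a direct proof of Carmody's descent theorem. (We neither use nor
reprove his representability results.) The overall plan, to deduce descent from
a truncating property, is that of Land and Tamme. Their proof of excision
uses an oriented fiber product of categories, which is not preserved by duality.
We use instead a self-dual category with two objects. We also replace derived
blow-ups and flattening by a computation with three line bundles on a divisor
in $\PP^1$. In both places it is enough to know the duals of the generators up
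to isomorphism, so no Bott element or other explicit form has to be constructed.

Several ingredients are familiar. Lemma \ref{lem:quot} is a case of silting
reduction \cite{Bon10,IY18}, and Theorem \ref{thm:L} is a version of the algebraic
$\pi$-$\pi$ theorem and of nil-invariance in quadratic $L$-theory (see
\cite{CDH26}). We prove both in the form we need. The generator
$\OO\oplus\OO(1)$ is Beilinson's, and was used for morphisms with one-dimensional
fibers by Van den Bergh \cite{VdB04}. Bhatt and Scholze also reduce a descent
problem to ideals with two generators \cite{BS17}, and dominating a birational
model by the closure of a graph goes back to Zariski.

\subsection{Outline}

Section \ref{sec:background} recalls the topologies and the facts we need from
\cite{Sch17}. The main one is that the Grothendieck--Witt spectrum $\GW$ is an
extension of the stabilized $L$-theory spectrum $\LL$ by homotopy orbits of
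$K$-theory.

Section \ref{sec:trunc} defines truncating invariants of dg categories with
duality, shows that $KH$ and $\LL$ are examples, and gives a criterion for such
an invariant to send a square to a cartesian square. Section \ref{sec:squares}
applies the criterion to Milnor squares and to the divisor $fy=gx$.

Section \ref{sec:cdh} deduces that every truncating invariant satisfies
equivariant cdh descent. Applying this to $KH$ and $\LL$ gives the main result,
which is proved as Theorem \ref{thm:main}.

\begin{theorem}[Carmody]
Let $S$ be a Noetherian $\Z[\frac12]$-scheme of finite Krull dimension with an
ample family of line bundles and a possibly trivial involution. Then
$L_{\A^1}\GW$ satisfies equivariant cdh descent on the category $\Sch$ of
quasi-projective $C_2$-schemes over $S$.
\end{theorem}

No excision or blow-up theorem for $KH$, $\LL$ or $\GW$ is assumed.

\section{Equivariant Topologies and Localizing Invariants}\label{sec:background}

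This section fixes conventions and records the reduction to affine schemes.

\begin{notation}\label{not:schemes}
Put $k=\Z[\frac12]$. A \emph{scheme} is a Noetherian $k$-scheme of finite Krull
dimension with an ample family of line bundles and an involution $\sigma$.
Unless we say otherwise, morphisms are equivariant, and ideals and open or closed
subsets are invariant. A morphism is \emph{projective} if it is proper and admits
a relatively ample line bundle.

The objects of $\Sch$ are schemes in this sense \cite[2.1.2]{TT90}. Every proper
morphism $Y\to X$ in $\Sch$ is projective, since an $S$-ample line bundle on $Y$
is also $X$-ample. For a presheaf of spectra $F$ we have
$L_{\A^1}F(X)=|F(X\times\Delta^\bullet)|$, with trivial action on the algebraic
simplices.
\end{notation}

On a scheme with an ample line bundle, any finite set of points lies in an affine
open $V$, not necessarily invariant. An invariant finite set therefore lies in
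the invariant affine open $V\cap\sigma V$.

\subsection{The Equivariant Nisnevich and cdh Topologies}

\begin{definition}
A cartesian square of schemes
\[
\xymatrix{Y'\ar[r]\ar[d] & Y\ar[d]^p\\ X'\ar[r]^i & X}
\]
is a \emph{Nisnevich square} if $i$ is an open immersion, $p$ is \'etale, and $p$
is an isomorphism over $(X-X')_{\mathrm{red}}$. It is an \emph{abstract blow-up
square} if $i$ is a closed immersion, $p$ is proper, and $p$ is an isomorphism
over $X-X'$. The two kinds of squares generate the \emph{equivariant cdh
topology}.
\end{definition}

By Voevodsky's theorem on cd-structures \cite[Theorem 3.2.5]{AHW17}, a presheaf of
spectra satisfies cdh descent if and only if it vanishes on $\emptyset$ and sends
both kinds of squares to cartesian squares. We call it \emph{Nisnevich excisive}
if it vanishes on $\emptyset$ and sends Nisnevich squares to cartesian squares.

\begin{lemma}\label{lem:local}
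Let $F$ be a Nisnevich excisive presheaf of spectra on the schemes \'etale over
$X$. If $F$ vanishes on the affine ones, then $F(X)=0$.
\end{lemma}

\begin{proof}
A quasi-affine scheme is a finite union of invariant affine opens with affine
intersections, so $F$ vanishes on it by Mayer--Vietoris. Let $V\subset X$ be a
quasi-affine open, not necessarily invariant. The map
$V\amalg\sigma V\to V\cup\sigma V$ and the open subset $V\cap\sigma V$ define a
Nisnevich square with three quasi-affine corners, so $F(V\cup\sigma V)=0$.
Finitely many opens of the form $V\cup\sigma V$ cover $X$, and any invariant open
in one of them has the same form. Mayer--Vietoris now gives $F(X)=0$.
\end{proof}

\subsection{Grothendieck--Witt Spectra}

A \emph{dg category with duality} means a small $k$-linear dg category with weak
equivalences and duality in the sense of \cite{Sch17}, and a \emph{form functor}
means an exact dg form functor. We write $\mc A^\ptr$ for the pretriangulated
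hull, $\T\mc A$ for the associated triangulated category, and $\vee$ for the
duality. The Witt group of $\T\mc A$ for the shifted duality $V\mapsto V^\vee[n]$
is $W^n(\mc A)$, and $W=W^0$. A form functor is a \emph{Morita equivalence} if it
induces an equivalence on the idempotent completions of the triangulated
categories.

Let $\mc N\subset\T\mc A$ be a thick subcategory closed under duality. We also
write $\mc N$ for the corresponding full dg subcategory of $\mc A^\ptr$. We write
$\mc A/\mc N$ for $\mc A^\ptr$ with the maps whose cone lies in $\mc N$ as weak
equivalences. Its triangulated category is the Verdier quotient.

\begin{definition}
A functor $E$ from dg categories with duality to spectra is \emph{localizing} if
$E(0)=0$, $E$ inverts Morita equivalences, and each sequence
$E(\mc N)\to E(\mc A)\to E(\mc A/\mc N)$ is a fiber sequence.
\end{definition}

Nonconnective $K$-theory $\KK$ and $KH$ are localizing, the duality being
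ignored. So is $\GW$ \cite[Theorems 8.9 and 8.10]{Sch17}. The stabilized
$L$-theory $\LL=\eta^{-1}\GW$ sits in a natural fiber sequence
\begin{equation}\label{eq:fund}
\KK(\mc A)_{hC_2}\longrightarrow\GW(\mc A)\longrightarrow\LL(\mc A),
\end{equation}
where $C_2$ acts through the duality \cite[8.12, 8.13]{Sch17}. Hence $\LL$ is
localizing too.

Let $\Lambda_j$ be the $j$th tensor power of the algebraic suspension ring of
$k$; it is flat over $k$. By construction $\GW(\mc A)$ is the telescope of the
spectra $\Omega^jGW(\Lambda_j\otimes\mc A)$ \cite[Section 8]{Sch17}, and
$\pi_i(\eta^{-1}GW)=W^{-i}$ \cite[7.2]{Sch17}. Thus, naturally in $\mc A$,
\begin{equation}\label{eq:colim}
\pi_i\LL(\mc A)=\colim_j\,W^{-i-j}(\Lambda_j\otimes\mc A);
\end{equation}
compare the proof of \cite[Lemma 2.1]{KSW20}.

For a scheme $X$ we put $E(X)=E(\sPerf(X))$, where bounded complexes of vector
bundles have the duality $V^\vee=\mc Hom(\sigma_*V,\OO_X)$. For $E=\GW$ this is
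the presheaf studied in \cite{Car20}. A ring with involution $A$ is a dg category
with duality having one nonzero object. For $E$ localizing, the Morita
equivalence $A\to\sPerf(\Spec A)$ identifies $E(A)$ with $E(\Spec A)$.

\begin{lemma}\label{lem:nis}
A localizing invariant is Nisnevich excisive on schemes.
\end{lemma}

\begin{proof}
We argue as in \cite[Theorem 9.6]{Sch17}. In a Nisnevich square put $Z=X-X'$. As
$Z$ is invariant, the subcategory $\sPerf_Z(X)$ of complexes supported on $Z$ is
closed under duality. The functors
\[
\sPerf(X)/\sPerf_Z(X)\to\sPerf(X'),\qquad \sPerf_Z(X)\to\sPerf_{p^{-1}Z}(Y)
\]
are Morita equivalences \cite[5.2.2, 2.6.3]{TT90}, as is the analogue of the
first for $Y$. So $E(X)\to E(X')$ and $E(Y)\to E(Y')$ have the same fiber.
\end{proof}

\section{Truncating Invariants}\label{sec:trunc}

The goal of this section is Proposition \ref{prop:criterion}, together with the
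fact that it applies to $KH$ and $\LL$.

\subsection{Silting Objects}

\begin{definition}
An object $P$ of a triangulated category $\T$ is \emph{silting} if
$\Hom(P,P[i])=0$ for $i>0$ and the thick subcategory $\langle P\rangle$ generated
by $P$ is all of $\T$.
\end{definition}

Suppose just that $\Hom(P,P[i])=0$ for $i>0$, and let $\mc N$ be the triangulated
subcategory generated by $P$. Let $\mc N_{\le n}$ and $\mc N_{\ge n}$ be the
closures in $\mc N$, under extensions and summands, of $\{P[j]\}_{j\le n}$ and
$\{P[j]\}_{j\ge n}$. Then $\Hom(\mc N_{\le n},\mc N_{\ge n+1})=0$. By
\cite[Theorem 4.3.2]{Bon10} these classes form a bounded weight structure: for
each $n$, every $N\in\mc N$ lies in a triangle
\begin{equation}\label{eq:weight}
N'\to N\to N'',\qquad N'\in\mc N_{\le n},\quad N''\in\mc N_{\ge n+1}.
\end{equation}
The \emph{heart} $\mc N_{\le0}\cap\mc N_{\ge0}$ consists of the objects $M$ with
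$M\oplus P^a\cong P^b$ for some $a,b$. It is equivalent to the category of
finitely generated stably free $\End(P)$-modules.

For another object $Q$, let $[P]\subset\End(Q)$ be the ideal of maps which factor
through a finite sum of copies of $P$.

\begin{lemma}\label{lem:quot}
If $P\oplus Q$ is silting in $\T$, then $Q$ is silting in $\T/\langle P\rangle$,
and its endomorphism ring there is $\End(Q)/[P]$.
\end{lemma}

\begin{proof}
With $\mc N$ as above, $\T/\langle P\rangle=\T/\mc N$, and $Q$ generates this
quotient. Since $\Hom(Q,\mc N_{\ge1})=0$, \eqref{eq:weight} shows that any map
from $Q$ to an object of $\mc N$ factors through an object of $\mc N_{\le0}$.
Hence a map $Q\to Q[i]$ in the quotient is a fraction $us^{-1}$ in which
$s\colon Q'\to Q$ has cone $N\in\mc N_{\le0}$. For $i\ge0$ we have
$\Hom(N[-1],Q[i])=0$, so $u$ factors through $s$. Thus
$\Hom_\T(Q,Q[i])\to\Hom_{\T/\mc N}(Q,Q[i])$ is onto for $i\ge0$.

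An endomorphism of $Q$ which vanishes in the quotient factors through an object
$N$ of $\mc N$, and we may take $N\in\mc N_{\le0}$. In \eqref{eq:weight} for
$n=-1$, the object $N''$ lies in the heart and $\Hom(N',Q)=0$. So the endomorphism
factors through $N''$ and belongs to $[P]$.
\end{proof}

The next definition adapts the terminology of \cite{LT19,ES20} to dualities.

\begin{definition}\label{def:trunc}
A form functor $\Phi\colon\mc A\to\mc B$ is a \emph{nilpotent extension} if there
is a silting object $P\in\T\mc A$ such that $P^\vee\cong P[m]$ for some $m\in\Z$,
the object $\Phi P$ is silting, and $\End(P)\to\End(\Phi P)$ is surjective with
nilpotent kernel. A localizing invariant is \emph{truncating} if it inverts
nilpotent extensions.
\end{definition}

We do not ask the isomorphism $P^\vee\cong P[m]$ to be symmetric.

\begin{proposition}\label{prop:criterion}
Let $\Phi\colon\mc A\to\mc B$ be a form functor and let $P,Q\in\T\mc A$. Suppose
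that
\begin{enumerate}
\item $P\oplus Q$ and $\Phi P\oplus\Phi Q$ are silting;
\item $P^\vee\cong P$, and $Q^\vee\cong Q[m]$ in $\T\mc A/\langle P\rangle$ for
some $m$;
\item $\End(Q)/[P]\to\End(\Phi Q)/[\Phi P]$ is surjective with nilpotent kernel.
\end{enumerate}
Then for every truncating invariant $E$ the following square is cartesian:
\[
\xymatrix{E(\langle P\rangle)\ar[r]\ar[d] & E(\mc A)\ar[d]\\
E(\langle\Phi P\rangle)\ar[r] & E(\mc B).}
\]
\end{proposition}

\begin{proof}
The map on horizontal cofibers is induced by
$\mc A/\langle P\rangle\to\mc B/\langle\Phi P\rangle$, which is a nilpotent
extension by Lemma \ref{lem:quot}.
\end{proof}

\subsection{Homotopy $K$-Theory and Stabilized $L$-Theory}

\begin{lemma}\label{lem:KH}
$KH$ is truncating.
\end{lemma}

\begin{proof}
Forget the duality. A dg category with a silting object $P$ is Morita equivalent
to the connective dg algebra $R=R\!\End(P)$. Now use two standard facts about
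rings: $KH(R)\simeq KH(H^0R)$ for connective $R$ \cite[Proposition 3.14]{LT19},
and $KH$ inverts surjections of rings with nilpotent kernel
\cite[Theorem 2.3]{Wei89}.
\end{proof}

For $\LL$ we begin with a lemma on Witt groups. The Witt group $W(\mc H)$ of a
$k$-linear additive category with duality is the monoid of isometry classes of
nondegenerate symmetric spaces modulo the hyperbolic ones.

\begin{lemma}\label{lem:witt}
Suppose $\T=\T\mc A$ is generated as a triangulated category by a silting object
$P\cong P^\vee$, and let $\mc H$ be the heart. Then $W(\mc H)\to W(\mc A)$ is
bijective.
\end{lemma}

\begin{proof}
The duality exchanges $\T_{\le n}$ and $\T_{\ge-n}$, so it preserves $\mc H$.

\emph{Surjectivity.} As $2$ is invertible, any Witt class is represented by a
symmetric weak equivalence $\varphi\colon V\to V^\vee$ in $\mc A^\ptr$
\cite[Section 3]{Sch17}. Choose a triangle $N\xrightarrow{a}V\to N''$ with
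$N\in\T_{\le-1}$ and $N''\in\T_{\ge0}$. Since $N^\vee\in\T_{\ge1}$, the form
$a^\vee\varphi a$ is zero in $\T$. After replacing $N$ by a weakly equivalent
object, $a$ is a closed map in $\mc A^\ptr$ and $a^\vee\varphi a$ has a
null-homotopy, which we make symmetric by averaging. Using this homotopy, form the
total object $M=N[1]\oplus V\oplus N^\vee[-1]$ of
\[
N\xrightarrow{\ a\ }V\xrightarrow{\ a^\vee\varphi\ }N^\vee.
\]
The form $\varphi$ and the canonical pairing of the outer terms make $M$ a
symmetric space; this is algebraic surgery on $a$ \cite{Ran80}. The subobject
$N^\vee[-1]$ is totally isotropic with reduction $(V,\varphi)$, so $M$ and $V$ have
the same Witt class. The triangle $N^\vee[-1]\to M\to N''$ shows that
$M\in\T_{\ge0}$. Since $M\cong M^\vee$, it follows that $M\in\mc H$.

\emph{Injectivity.} Inverting the weak equivalences of $\mc A^\ptr$ gives a stable
$\infty$-category $\mc C$ with homotopy category $\T$. For stable
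$\infty$-categories with bounded weight structures, restriction to the hearts is
an equivalence from weight-exact functors to additive functors
\cite[Proposition 3.3]{Sos19}. The heart of the $\infty$-category of bounded
complexes in $\mc H$ is the ordinary category $\mc H$. We therefore obtain an exact
functor $t\colon\T\to K^b(\mc H)$ extending the identity of $\mc H$. Applied to
$\mc C^{op}$, the same result gives a natural isomorphism
$t(V^\vee)\cong(tV)^\vee$ extending the identity on $\mc H$. It is compatible with
the double dual identifications, because this can be checked on the heart. So $t$
acts on Witt groups. The composite
\[
W(\mc H)\to W(\mc A)\to W(K^b(\mc H))
\]
is the canonical map. It is an isomorphism by \cite[Theorem 4.3]{Bal01}, which
applies because $2$ is invertible and split surjections in $\mc H$ have kernels.
\end{proof}

\begin{theorem}\label{thm:L}
$\LL$ is truncating.
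\end{theorem}

\begin{proof}
Let $\Phi$, $P$ and $m$ be as in Definition \ref{def:trunc}. By Morita invariance
we may assume that $P$ and $\Phi P$ generate $\T\mc A$ and $\T\mc B$ as
triangulated categories. Tensoring with the flat algebra $\Lambda_j$ commutes with
dg quotients \cite[Proposition 1.6.3]{Dri04}, so it replaces $\Hom(P,P[i])$ by
$\Lambda_j\otimes\Hom(P,P[i])$, and likewise for $\Phi P$. Hence
$\Lambda_j\otimes\Phi$ satisfies the same hypotheses as $\Phi$.

By \eqref{eq:colim}, it is now enough to show that $W^n(\Phi)$ is bijective when
$m+n$ is even, since these indices are cofinal. For the $n$th shifted duality,
$P[\frac{m+n}2]$ is isomorphic to its dual. So Lemma \ref{lem:witt} identifies
$W^n(\Phi)$ with the map $W(\mc H)\to W(\mc H')$ induced on the hearts.

The functor $\mc H\to\mc H'$ reduces stably free modules modulo a nilpotent ideal.
It is therefore full, essentially surjective and conservative. A nondegenerate
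symmetric form lifts: take any lift of the underlying map and symmetrize it. If
$\varphi$ and $\psi$ are two such forms on one object with the same reduction, then
$\psi=\varphi(1+x)$ with $x$ nilpotent and self-adjoint for $\varphi$. The binomial
series gives $u=(1+x)^{1/2}\in k[x]$, and $u^\vee\varphi u=\psi$. Thus
$\mc H\to\mc H'$ induces a bijection on isometry classes of symmetric spaces. It
respects sums and matches up the hyperbolic spaces, so $W(\mc H)\cong W(\mc H')$.
\end{proof}

\section{Two Cartesian Squares}\label{sec:squares}

Throughout this section $E$ is a truncating invariant. For a closed subscheme
$Z\subset X$, let $E(X,Z)$ be the fiber of $E(X)\to E(Z)$.

\subsection{Milnor Squares}

\begin{proposition}\label{prop:milnor}
Let $A\to B$ be a map of commutative $k$-algebras with involution which carries
an ideal $I\subset A$ isomorphically onto an ideal of $B$, also denoted $I$. Then
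$E$ sends the square formed by $A$, $B$, $A/I$ and $B/I$ to a cartesian square.
\end{proposition}

\begin{proof}
Let $\mc M_A$ be the $k$-linear category with two nonzero objects $P,Q$ and
\[
\End(P)=A,\qquad \End(Q)=B,\qquad \Hom(P,Q)=\Hom(Q,P)=I,
\]
with composition given by multiplication. It has a duality which fixes the objects
and acts on morphisms by the involution. Define $\mc M_B$ in the same way, but
with $\End(P)=B$. In both categories $P\oplus Q$ is silting. We have a commutative
diagram of form functors
\[
\xymatrix{A\ar[r]\ar[d] & \mc M_A\ar[r]\ar[d] & A/I\ar[d]\\
B\ar[r] & \mc M_B\ar[r] & B/I,}
\]
where the left horizontal functors include $P$ and the right ones send $Q$ to
zero. The outer rectangle is the given square.

In both $\mc M_A$ and $\mc M_B$ we have $\End(Q)/[P]=B/I^2$. So $E$ makes the left
square cartesian by Proposition \ref{prop:criterion}.

Next, $\End(P)/[Q]$ is $A/I^2$ in $\mc M_A$ and $B/I^2$ in $\mc M_B$. These surject
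onto $A/I$ and $B/I$ with square-zero kernels. Apply Proposition
\ref{prop:criterion} to the two right horizontal functors, with the roles of $P$
and $Q$ exchanged. It identifies the fibers of $E(\mc M_A)\to E(A/I)$ and
$E(\mc M_B)\to E(B/I)$ with $E(\langle Q\rangle)=E(B)$, and the map between them
with the identity. So $E$ makes the right square cartesian as well.
\end{proof}

\begin{corollary}\label{cor:closed}
If $X',Z\subset X$ are closed subschemes whose underlying sets cover $X$, then
$E(X,Z)\to E(X',X'\cap Z)$ is an equivalence.
\end{corollary}

\begin{proof}
By Lemmas \ref{lem:local} and \ref{lem:nis} we may assume $X=\Spec A$. Let $I$ and
$J$ be the ideals of $Z$ and $X'$. Then $A\to A/(I\cap J)$ is a nilpotent
extension, so we may assume $I\cap J=0$. Now apply Proposition \ref{prop:milnor}
to $A\to A/J$ and $I$.
\end{proof}

The case $Z=\emptyset$ says that $E(X)\simeq E(X_{\mathrm{red}})$. In particular,
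$E(X,Z)$ depends only on the underlying set of $Z$.

\subsection{A Divisor in the Projective Line}

Let $X=\Spec A$ be an affine scheme and let $\epsilon=\pm1$. Give
$\PP^1_X=\Proj A[x,y]$ the involution extending that of $A$ by $\sigma x=x$ and
$\sigma y=\epsilon y$.

\begin{proposition}\label{prop:divisor}
Let $f,g\in A$ satisfy $\sigma f=f$ and $\sigma g=\epsilon g$, and suppose $f$ is
not a zero divisor. Put $Z=V(f,g)\subset X$ and $Y=V(fy-gx)\subset\PP^1_X$, so that
the preimage of $Z$ in $Y$ is $\PP^1_Z$. Then $E(X,Z)\to E(Y,\PP^1_Z)$ is an
equivalence.
\end{proposition}

\begin{proof}
We apply Proposition \ref{prop:criterion} to the restriction functor
$\sPerf(Y)\to\sPerf(\PP^1_Z)$, with $P=\OO$ and $Q=\OO(1)$.

The element $h=fy-gx$ is not a zero divisor in $A[x,y]$, so we have exact sequences
\[
0\to\OO_{\PP^1_X}(n-1)\xrightarrow{\ h\ }\OO_{\PP^1_X}(n)\to\OO_Y(n)\to0.
\]
They show that $\OO_Y(n)$ has no higher cohomology for $n\ge-1$, that
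$H^0(Y,\OO)=A$, and that $x$ and $y$ generate $H^0(Y,\OO(1))$. They also give an
isomorphism
\[
H^0(Y,\OO(-1))\xrightarrow{\ \sim\ }H^1(\PP^1_X,\OO(-2))=A\cdot(xy)^{-1}.
\]
The identity $f/x-g/y=h/(xy)$ shows that $f/x$ and $g/y$ glue to a section
$\theta$ of $\OO_Y(-1)$, and that $\theta$ generates $H^0(Y,\OO(-1))$.

On both $Y$ and $\PP^1_Z$ we have the Koszul sequence
\begin{equation}\label{eq:koszul}
0\to\OO(-1)\to\OO^2\to\OO(1)\to0.
\end{equation}
Its twists show that $\langle P\oplus Q\rangle$ contains every $\OO(n)$. As
$\OO(1)$ is ample, it therefore contains every perfect complex. Together with the
vanishing of cohomology, this proves (1).

We have $P^\vee\cong P$, and $Q^\vee\cong\OO(-1)$ because
$\sigma_*\OO(1)\cong\OO(1)$. By \eqref{eq:koszul}, $Q^\vee\cong Q[-1]$ modulo
$\langle P\rangle$. This is (2).

On $Y$, the ideal $[P]\subset\End(Q)=A$ is generated by $x\theta=f$ and
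$y\theta=g$. On $\PP^1_Z$ we have $\End(Q)=A/(f,g)$ and $\Hom(Q,P)=0$. So the map
in (3) is the identity of $A/(f,g)$.

Finally, $R\Gamma(Y,\OO)=A$ and $R\Gamma(\PP^1_Z,\OO)=A/(f,g)$. Hence pullback
gives Morita equivalences from $\sPerf(X)$ and $\sPerf(Z)$ to the respective
subcategories $\langle P\rangle$. The cartesian square of Proposition
\ref{prop:criterion} is therefore the one formed by $E(X)$, $E(Y)$, $E(Z)$ and
$E(\PP^1_Z)$.
\end{proof}

\section{cdh Descent for Homotopy Hermitian $K$-Theory}\label{sec:cdh}

What remains is birational geometry. A \emph{modification} is a projective
morphism $p\colon Y\to X$ of reduced schemes which is an isomorphism over a dense
open with dense preimage. It identifies the rings of rational functions, and
$\dim Y\le\dim X$ by the dimension inequality.

Call a rational function $b$ on a reduced scheme $X$ an \emph{eigenfunction} if
$\sigma b=\epsilon b$ for some $\epsilon=\pm1$. Its graph $[x:y]=[1:b]$ is invariant
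for the corresponding involution of $\PP^1_X$. For a list $b=(b_1,\dots,b_n)$ of
eigenfunctions, let $X_b\subset(\PP^1)^n_X$ be the reduced closure of the graph of
$b$. Then $X_b\to X$ is a modification, and its formation commutes with \'etale
base change. It can be built one function at a time, as
$(\cdots(X_{b_1})_{b_2}\cdots)_{b_n}$.

\begin{lemma}\label{lem:graph}
Let $Y\to X$ be a modification with $X$ affine. There is a list $b$ of
eigenfunctions for which the natural map $\pi\colon Y_b\to X_b$ is an isomorphism.
\end{lemma}

\begin{proof}
The scheme $Y$ has an ample line bundle, so any orbit lies in an invariant affine
open which also contains all the generic points. Hence $Y$ is covered by finitely
many dense invariant affine opens $V_j$. Since $2$ is invertible, $\OO(V_j)$ is
generated as an $\OO(X)$-algebra by finitely many eigenfunctions. Let $b$ list
these generators for all $j$.

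Let $U_j\subset X_b$ be the open on which the coordinates belonging to $V_j$ are
finite. The generators of $\OO(V_j)$ are regular on $U_j$, so the birational map
$X_b\dashrightarrow Y$ is regular on $U_j$. The map $\pi$ is proper and birational,
hence surjective, and it sends the part of $Y_b$ over $V_j$ into $U_j$. So the $U_j$
cover $X_b$, and we obtain a morphism $X_b\to Y$. Together with the coordinates of
$X_b$, it defines a morphism $X_b\to Y_b$. This is inverse to $\pi$, because it is so
on dense opens and both schemes are reduced and separated.
\end{proof}

\begin{theorem}\label{thm:general}
Let $E$ be a truncating invariant. Let $p\colon Y\to X$ be a projective morphism
which is an isomorphism outside a closed subset $Z\subset X$. Then the cofiber
$C(p,Z)$ of $E(X,Z)\to E(Y,p^{-1}Z)$ is zero.
\end{theorem}

\begin{proof}
We use induction on $d=\dim X$, starting from the empty scheme. By Corollary
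\ref{cor:closed}, we may replace $X$ and $Y$ by the reduced closures of $X-Z$ and
$Y-p^{-1}Z$. So it suffices to treat a modification $p$ of a scheme of dimension at
most $d$, with $Z$ nowhere dense.

\emph{Step 1: changing $Z$.} If $Z'\supset Z$ is also closed and nowhere dense,
there is a cofiber sequence
\[
C(p,Z')\to C(p,Z)\to C(p^{-1}Z'\to Z',\,Z).
\]
The last term vanishes by induction, since $\dim Z'<d$. So the vanishing of
$C(p,Z)$ is independent of the nowhere dense closed set $Z$ outside which $p$ is an
isomorphism. Call $p$ \emph{good} if it vanishes.

For composable modifications $p$ and $q$, and $Z$ large enough, there is a cofiber
sequence
\[
C(p,Z)\to C(pq,Z)\to C(q,p^{-1}Z).
\]
Hence if two of $p$, $q$ and $pq$ are good, so is the third. Also, by Lemmas
\ref{lem:local} and \ref{lem:nis}, $p$ is good if its base change to every affine
\'etale $X$-scheme is good.

\emph{Step 2: each $X_b\to X$ is good.} By Step 1 we may assume that $b$ is a single
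eigenfunction, and then that $X=\Spec A$. Write $b=g/f$, where $f$ is not a zero
divisor. Multiplying $f$ and $g$ by $\sigma f$, we arrange that $\sigma f=f$, and
then $\sigma g=\epsilon g$. The closed set $Z=V(f,g)$ is nowhere dense. The divisor
$D=V(fy-gx)$ contains $X_b$, and over $X-Z$ both are equal to the section $[f:g]$.
Thus $D=X_b\cup\PP^1_Z$ as sets. Proposition \ref{prop:divisor} and Corollary
\ref{cor:closed} give
\[
E(X,Z)\xrightarrow{\ \sim\ }E(D,\PP^1_Z)\xrightarrow{\ \sim\ }E(X_b,X_b\cap\PP^1_Z).
\]

\emph{Step 3: each modification $p$ is good.} By Step 1 we may assume $X$ is affine.
Choose $b$ as in Lemma \ref{lem:graph}. By Step 2, both $Y_b\to Y$ and the composite
$Y_b\cong X_b\to X$ are good. Hence $p$ is good.
\end{proof}

\begin{theorem}\label{thm:main}
Let $S$ be a Noetherian $\Z[\frac12]$-scheme of finite Krull dimension with an
ample family of line bundles and a possibly trivial involution. Then
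$L_{\A^1}\GW$ satisfies equivariant cdh descent on $\Sch$.
\end{theorem}

\begin{proof}
Proper morphisms in $\Sch$ are projective. So by Lemma \ref{lem:nis} and Theorem
\ref{thm:general}, every truncating invariant sends Nisnevich squares and abstract
blow-up squares in $\Sch$ to cartesian squares. This applies to $KH$ and $\LL$ by
Lemma \ref{lem:KH} and Theorem \ref{thm:L}.

Both kinds of squares are preserved by $-\times\Delta^n$, and colimits of spectra
preserve cartesian squares. Hence $KH_{hC_2}$ and $L_{\A^1}\LL$ also send them to
cartesian squares. Applying $L_{\A^1}$ to \eqref{eq:fund} gives a fiber sequence of
presheaves
\[
KH_{hC_2}\longrightarrow L_{\A^1}\GW\longrightarrow L_{\A^1}\LL,
\]
so the same is true of $L_{\A^1}\GW$. This presheaf also vanishes on the empty
scheme.
\end{proof}

\begin{remark}
The proof shows that $\LL$ satisfies equivariant cdh descent before
$\A^1$-localization. It also applies to each shifted theory $L_{\A^1}\GW^{[n]}$,
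since shifting the duality preserves nilpotent extensions.
\end{remark}

\end{document}
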